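# Creation, stabilization, and unlimited propagation of magnetic droplet solitons in a damped ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The control of two-dimensional droplet solitons by a perpendicular magnetic field is established for the full Landau-Lifshitz equation, with arbitrary positive damping and without an adiabatic approximation. A spatially uniform field is shown to convert every localized, nontopological excitation with nonzero mean, however weak or strong, into the stationary droplet of any chosen frequency. The droplet is then held, with exponential convergence, by feedback from the total spin. Sharp thresholds are found for the reverse field and the feedback gain. The addition of a weak traveling field yields exact, stable, propagating droplets over a range of speeds that does not depend on the damping. These droplets follow any slowly turning path for all time, so that damping places no limit on their propagation distance.

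## I. Introduction

Localized magnetic excitations that can be written and moved on demand are natural candidates for carrying information in spintronic devices. In a film with perpendicular anisotropy, one such excitation is the droplet, a precessing, nontopological bound state of magnons [1]. Droplets were predicted [2] and then observed [3] beneath spin torque nanocontacts, and propagating droplets have been computed in lossless media [4]. Away from a nanocontact, however, damping destroys them.

Hoefer, Sommacal, and Silva [5] proposed using an external field in place of spin torque. From modulation equations for weak damping, supported by simulations, they predicted that a uniform feedback field stabilizes a stationary droplet and that a field gradient carries a droplet about 10 µm. On the basis of simulations, they also suggested that a uniform field can deform any sufficiently large localized excitation into a chosen droplet. Later work refined the modulation theory [6] and reported droplets that propagate over finite distances in spin Hall devices [7]. Rigorous results exist for other problems, including the control and stability of domain walls in nanowires [8], the stabilization of uniform states [9], local exact controllability on a torus by a field that varies in space [10], and the stability of undamped topological solitons under symmetric perturbations [11]. We know of no proof that a field can create, sustain, or transport a damped droplet.

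In this work, we prove all three for every damping $\alpha>0$ and every droplet frequency $0<\omega<1$.

1. A uniform feedback field stabilizes the droplet exponentially above a sharp gain threshold (Theorem 1).
2. A uniform field converts an open, dense set of localized nontopological states into the chosen droplet (Theorem 2). This is our main result, and it settles the suggestion of Ref. [5] for such states. The size of the excitation turns out to be irrelevant, while symmetry excludes some excitations of every size.
3. A weak traveling field carries the droplet along a prescribed path of unlimited length (Theorem 3).

The paper is arranged as follows. After presenting the model, we establish the slope condition for droplets and reduce nonlinear stability to a linear inequality. We then follow an arbitrary excitation through three dynamical regimes in a uniform field. The control theorems come next, and we close with their limitations.

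## II. Model

We study the Landau-Lifshitz equation on the plane, in the units of Ref. [5],

$$
\partial_t\vec m=-\vec m\times\vec h_{\rm eff}-\alpha\,\vec m\times(\vec m\times\vec h_{\rm eff}),\qquad \vec h_{\rm eff}=\Delta\vec m+(h_0+m_z)\hat z .\tag{1}
$$

A state is called nontopological if $\vec m$ nowhere equals $-\hat z$. It is then described by $w=\tan(\Theta/2)e^{i\Phi}$, where $\Theta,\Phi$ are the polar and azimuthal angles, and Eq. (1) becomes

$$
w_t=(\alpha-i)\left[\Delta w-(1+h_0)w+f(w)\right],\qquad f(w)=\frac{2\bar w\,(w^2-\nabla w\cdot\nabla w)}{1+|w|^2}.\tag{2}
$$

Set $n=1-m_z=2|w|^2/(1+|w|^2)$ and $g=4/(1+|w|^2)^2$. The total spin, momentum, and energy are

$$
\mathcal N=\int n,\qquad \mathcal P=-2\int\frac{\operatorname{Im}(\bar w\nabla w)}{1+|w|^2},\qquad \mathcal E=\frac12\int g\,(|\nabla w|^2+|w|^2).
$$

We write $D$ for the gradient with respect to $\langle a,b\rangle=\operatorname{Re}\int a\bar b$. Then $D\mathcal N=gw$, $D\mathcal P=ig\nabla w$, and Eq. (2) reads

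$$
w_t=-(\alpha-i)g^{-1}\left[D\mathcal E+h_0gw\right].
$$

Whenever the bracket is the gradient of a functional $\mathcal F$,

$$
\frac{d\mathcal F}{dt}=-\frac{\alpha}{1+\alpha^2}\int g|w_t|^2 .\tag{3}
$$

Throughout, $\|\cdot\|$ and "dist" refer to $H^2(\mathbb R^2)$, and $\|\cdot\|_p$ is the $L^p$ norm. By the Hölder and Sobolev inequalities, $f$ maps $H^2$ smoothly into $L^1\cap W^{1,4/3}\subset H^{1/2}$, with bounds on bounded sets. The linear flow is a contraction on $H^2$ and satisfies

$$
\|e^{(\alpha-i)t\Delta}\phi\|\le C(1+t^{-3/4})\|\phi\|_{H^{1/2}} .\tag{4}
$$

Standard parabolic theory [12] therefore applies to all the fields used below. Solutions are unique, depend smoothly on their data, and continue as long as $\|w\|$ stays bounded.

The stationary droplet is $W_\omega=\tan(\Theta/2)$, where $\Theta(r)$ is the decaying radial solution of

$$
\Delta\Theta=\sin\Theta\,(\cos\Theta-\omega),\qquad 0<\Theta<\pi,\qquad 0<\omega<1 .\tag{5}
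$$

It is an equilibrium of Eq. (2) when $h_0=-\omega$. We denote its total spin by $\mathcal N_\omega$, and the set of its translates and phase rotations by $\mathcal M_\omega$.

## III. Reduction to Linear Stability

### A. Slope Condition

Write $s=\sin\Theta$ and $c=\cos\Theta$. The linearization of Eq. (5) is $L=-\Delta+\cos2\Theta-\omega c$, with essential spectrum $[1-\omega,\infty)$.

A strictly decreasing, exponentially decaying solution of Eq. (5) is obtained by minimizing $\int|\nabla\Theta|^2$ over nonzero profiles subject to the single constraint [13]

$$
\int s^2=2\omega\mathcal N .\tag{6}
$$

Hence $L$ has at most one negative eigenvalue.

For uniqueness we use Theorem 1 of Ref. [14] and the remark that follows it. Suppose that

- $\varphi$ vanishes at $0<x_0<x_1$, is negative on $(0,x_0)$, and is positive on $(x_0,x_1)$;
- $\varphi'(0)<0$, $\varphi'(x_0)>0$, and $\varphi'(x_1)\le0$;
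- $\varphi''$ changes sign once, from positive to negative;
- $x\varphi'/\varphi$ strictly decreases on $(x_0,x_1)$.

Then $\Delta\Theta+\varphi(\Theta)=0$ has at most one decaying radial solution with $0<\Theta<x_1$, and the kernel of its linearization is spanned by the $\partial_j\Theta$.

Here $\varphi=\sin x\,(\omega-\cos x)$, $x_0=\arccos\omega$, $x_1=\pi$, and $\varphi''=\sin x\,(4\cos x-\omega)$, so the first three conditions hold. Also $x\varphi'/\varphi=x\cot x+x\sin x/(\omega-\cos x)$. The first term decreases. The second is positive, with logarithmic derivative

$$
\frac1x-\frac{1-\omega\cos x}{\sin x\,(\omega-\cos x)}<\frac1x-\frac1{\sin x}<0 .
$$

Thus the droplet is unique and $L$ is invertible on radial functions. By the implicit function theorem and the maximum principle, $\Theta$ depends smoothly on $\omega$. Its derivative $\zeta=\partial_\omega\Theta$ satisfies $L\zeta=s$ and $\partial_\omega\mathcal N_\omega=\langle\zeta,s\rangle$.

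The sign of this slope was known from numerical computation [1,4] and was assumed in Ref. [5]. We prove it by playing orthogonality relations against nodal properties, a classical device [15] recently applied by Ricaud to double-power Schrödinger equations [16].

**Lemma 1.** *For all $0<\omega<1$, $\partial_\omega\mathcal N_\omega<0$.*

*Proof.* We use the following observation twice. If a nonzero radial function $\phi$ changes sign at most once and $b(r)$ is bounded and strictly monotone, then $\langle\phi,s\rangle$ and $\langle\phi,sb\rangle$ cannot both vanish. Indeed, if the first vanishes, then $\phi$ changes sign at some $r_1$, and $\phi s\,[b-b(r_1)]$ has one sign.

Let $I=\Theta'^2-s^2+2\omega(1-c)$. Since $I'=-2\Theta'^2/r$, the function $I$ decreases strictly to zero. From $I(0)>0$ we get $1+c(0)<2\omega$, so $\Theta(0)\to\pi$ as $\omega\to0$. Moreover, $\Theta'^2\le I(0)+1\le5$, so $\int s^2$ stays bounded away from zero in this limit. Equation (6) then gives $\mathcal N_\omega\to\infty$. Direct differentiation of Eq. (5) yields

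$$
L(r\Theta')=-2s(c-\omega),\qquad Ls=s(\Theta'^2-s^2).\tag{7}
$$

We first show that $\zeta(0)<0$. Let $\eta\ne0$ be the radial solution of $L\eta=0$ on $r>0$ that decays at infinity. It has at most one zero. Otherwise its restrictions to two nodal intervals would span a plane on which the quadratic form of $L$ vanishes, and $L$ would have two nonpositive radial eigenvalues.

The singularity of $\eta$ at the origin is at worst logarithmic. Green's formula therefore makes $\langle\eta,L\phi\rangle$ a fixed multiple of $\phi(0)$ for smooth, decaying, radial $\phi$. If $\zeta(0)=0$, the choices $\phi=\zeta$ and $\phi=r\Theta'$ give $\langle\eta,s\rangle=\langle\eta,sc\rangle=0$, which is impossible. So $\zeta(0)$ never vanishes, and it is negative because $\Theta(0)\to\pi$ as $\omega\to0$.

The restriction of $\zeta$ to any component of $\{\zeta<0\}$ is a negative direction for $L$, because $L\zeta=s>0$. There is therefore only one component. It contains the origin, so $\zeta$ changes sign at most once.

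Finally, put $\chi=s+\omega r\Theta'$. Equations (6) and (7) give

$$
\langle\chi,s\rangle=0,\qquad L\chi=s\,[I-2\omega(1-\omega)] .
$$

Pairing the second identity with $\zeta$, we find $\langle\zeta,sI\rangle=2\omega(1-\omega)\langle\zeta,s\rangle$. By the observation, $\langle\zeta,s\rangle$ cannot vanish for any $\omega$. It is negative because $\mathcal N_\omega\to\infty$ as $\omega\to0$. ∎

### B. Stability Criterion

Each closed-loop equation in Sec. V is invariant under phase rotations, and some are also invariant under translations. Let $W$ be a smooth equilibrium, $\mathcal M$ its orbit under these symmetries, and $Z$ the tangent space to $\mathcal M$ at $W$. We use the following form of the principle of linearized stability [12].

**Lemma 2.** *Let $S\ge0$ be self-adjoint with domain $H^2$ and kernel $Z$, with zero isolated in its spectrum. Suppose that solutions of the linearized equation obey*

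$$
\frac{d}{dt}\langle S\xi,\xi\rangle\le-\lambda\|S\xi\|_2^2,\qquad\lambda>0.\tag{8}
$$

*Then there are $T,d_0>0$ such that $d(t)=\operatorname{dist}(w(t),\mathcal M)$ satisfies $d(T)\le d(0)/2$ whenever $d(0)\le d_0$. Such a solution stays within $Cd(0)$ of $w(0)$ and converges exponentially to a point of $\mathcal M$. The constants are uniform over compact, continuous families of such equilibria with $\dim Z$ fixed.*

*Proof.* By Eq. (8) and the spectral gap, the $L^2$ distance from $\xi(t)$ to $Z$ decays exponentially. The linearized flow fixes $Z$ and maps $L^2$ to $H^2$ in unit time. Hence $\operatorname{dist}(\xi(T),Z)\le\|\xi(0)\|/8$ for some $T$.

By symmetry we may take $w(0)=W+\xi(0)$ with $\|\xi(0)\|\le2d(0)$. Smooth dependence on the data gives $w(T)=W+\xi(T)+O(d(0)^2)$. As $Z$ is tangent to $\mathcal M$, it follows that $d(T)\le d(0)/4+O(d(0)^2)$.

Iteration gives $d(jT)\le2^{-j}d(0)$. The solution moves by at most $Cd(jT)$ during the $j$th period, and these displacements are summable. The constants depend only on $\lambda$, the gap, and bounds on the flow, which proves uniformity. ∎

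## IV. Dynamics in a Uniform Field

When $h_0$ depends only on time, we substitute $w=\rho e^{i\theta}u(y,t)$ with $y=\kappa x$, $\dot\rho=-\alpha(1+h_0)\rho$, and $\dot\theta=1+h_0$. This gives

$$
u_t=(\alpha-i)\left[\kappa^2\Delta u+\frac{2\rho^2\bar u\,(u^2-\kappa^2\nabla u\cdot\nabla u)}{1+\rho^2|u|^2}\right].\tag{9}
$$

Through the damping, the field sets the strength $\rho$ of the nonlinearity. We exploit this to pass through three regimes, with the following outcome.

**Proposition.** *Let $w_0\in H^2\cap L^1$ with $\int w_0\neq0$, and let $1<\beta\le3$. There are $h_1\ge\beta$, $\epsilon\in(0,1)$, and a uniform field with the successive constant values*

$$
h_1,\quad-1,\quad-\beta,\quad\beta,\quad-1,\quad-\beta,\quad-(1-\epsilon),\tag{10}
$$

*for which the solution is global and $\liminf_{t\to\infty}\operatorname{dist}(w(t),\mathcal M_{1-\epsilon})=0$.*

The proof occupies this section. Its parameters are chosen in the order $h_1$ (large), $\ell$ (large), $\kappa$ (small), and finally an amplitude $\sigma$.

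### A. Negligible Nonlinearity: $\rho\ll1$

The first two fields erase the shape of the excitation. For this step we use Eq. (9) in the unscaled variable $x$, with $\rho(0)=1$, and call its nonlinear term $F$. We apply $h_0=h_1$ until $\rho=\kappa^3$, and then $h_0=-1$ until $t_1=\kappa^{-2}$. Thus $\rho=\max(e^{-\gamma_1t},\kappa^3)$ with $\gamma_1=\alpha(1+h_1)$.

As long as $\|u\|\le\|w_0\|+1$, we have $\|F\|_{H^{1/2}}+\|F\|_1\le C\rho^2$. By Eq. (4), the Duhamel integral is then $O(\gamma_1^{-1/4}+\kappa^4)$ in $H^2$. The assumed bound therefore persists up to $t_1$ if $h_1$ is large and $\kappa$ is small.

The same bound holds for all time if $h_1$ is never switched off. For that solution, define

$$
\mu=\int w_0+(\alpha-i)\int_0^\infty\!\!\int F\,dx\,dt=\int w_0+O(\gamma_1^{-1}).
$$

We fix $h_1\ge\beta$ so large that $\mu\ne0$.

The Fourier transform of $\kappa^{-2}u(y/\kappa,t_1)$ is

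$$
e^{-(\alpha-i)|k|^2}\hat w_0(\kappa k)+(\alpha-i)\int_0^{t_1}e^{-(\alpha-i)(1-\kappa^2t)|k|^2}\hat F(\kappa k,t)\,dt .
$$

The times with $\rho=\kappa^3$ contribute $O(\kappa^4)$ in $H^2$ before rescaling, hence $O(\kappa)$ afterwards. The other times satisfy $\kappa^2t\le1/2$. The remaining expression is therefore bounded by $Ce^{-\alpha|k|^2/2}$, and it converges pointwise to $\mu e^{-(\alpha-i)|k|^2}$ as $\kappa\to0$.

We now pass to the variable $y$ and absorb constant factors into $\rho e^{i\theta}$. Then $\rho$ is of order $\kappa^5$, and dominated convergence gives, in $H^2$,

$$
u\to u_-=e^{-b(\alpha+i)|y|^2},\qquad b=\frac1{4(1+\alpha^2)} .\tag{11}
$$

This Gaussian carries a quadratic phase, or chirp, whose energy is large when the damping is weak. The chirp must be removed before the argument of Sec. IV C can be applied.

### B. Negligible Exchange: $\kappa\ll1$

As in optical pulse compression, we reverse the chirp by nonlinearity and then cancel it by dispersion. We apply $h_0=-\beta$ until $\rho=e^\ell$, and then $h_0=\beta$ until $\rho=\kappa^2$. This takes a time $O(\ln\kappa^{-1})$. If the switch is placed at $t=0$, then $\rho(t)$ is independent of $\kappa$ and extends to a function that decays exponentially as $t\to\pm\infty$.

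Let $u^0$ solve Eq. (9) with $\kappa=0$ and $u^0(-\infty)=u_-$. This is an ordinary differential equation at each point, and $v=\ln(\rho|u^0|)$ obeys $\dot v=\alpha(\tanh v-h_0)$. Put $q=(\beta+1)/(\beta-1)\ge2$ and

$$
A_-(v)=v-\frac{\ln(1+qe^{2v})}{\beta+1},\qquad A_+(v)=v+\frac{\ln(1+e^{2v}/q)}{\beta-1}.
$$

Differentiation shows that $A_-(v)-\ln\rho$ is constant for $t<0$ and that $A_+(v)-\ln\rho$ is constant for $t>0$. Also, $u^0_t/u^0$ is a positive multiple of $\alpha-i$. The final state $u_+=u^0(\infty)$ is therefore given by

$$
\ell+\ln|u_+|=R(\ell+\ln|u_-|),\qquad \frac{u_+}{u_-}=\left|\frac{u_+}{u_-}\right|^{1-i/\alpha},\qquad R=A_+\circ A_-^{-1}.
$$

Here $R'(A_-(v))=(1+qe^{2v})/(1+e^{2v}/q)$ lies between $1$ and $q^2$ and tends to $q^2$ as $v\to\infty$. The second derivative $R''$ is bounded and tends to zero. It follows that $|u_+/u_+(0)|\le|u_-|$. By dominated convergence, as $\ell\to\infty$,

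$$
\frac{u_+}{u_+(0)}\to e^{-a_1|y|^2}\ \text{ in }H^2,\qquad a_1=b\,[q^2\alpha-i(q^2-2)] .\tag{12}
$$

Since $q^2>2$, the chirp has changed sign.

Next we restore the exchange, at fixed $\ell$. We have $|u^0|\le|u_+|$, and $\rho^2$ is integrable in time. By Gronwall's inequality, the pointwise map $u_-\mapsto u^0(t)$ has derivatives of every order bounded uniformly in $t$. It also fixes zero. Hence $u^0$ is bounded in $H^4$ and attains its limits $u_\pm$ in $H^2$.

While $\|u-u^0\|\le1$, this difference is driven by a term $O(\rho^2\|u-u^0\|)$ in $H^2$ and a term $O(\kappa^2)$ in $H^{1/2}$. By Eq. (4), the latter contributes at most

$$
C\int_0^{C\ln\kappa^{-1}}\kappa^2\left[1+(\kappa^2t)^{-3/4}\right]dt\to0 .
$$

Gronwall's inequality and Eq. (11) now show that, at the end of the two pulses, $u\to u_+$ in $H^2$ as $\kappa\to0$.

It remains to cancel the reversed chirp. Let $\tau_1=\operatorname{Im}(1/a_1)/4>0$. Then

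$$
e^{(\alpha-i)\tau_1\Delta}e^{-a_1|y|^2}=\frac{a_2}{a_1}e^{-a_2|y|^2},\qquad \frac1{a_2}=\frac1{a_1}+4(\alpha-i)\tau_1,
$$

and $a_2$ is real and positive. Absorb the factor $u_+(0)a_2/a_1$ into $\rho e^{i\theta}$, and set $\epsilon=2a_2\kappa^2$. We apply $h_0=-1$ for a time $\tau_1/\kappa^2$, and then $h_0=-\beta$ until $\rho=\sigma\sqrt{\epsilon/2}$. Here $\sigma\in[\sigma_0,3]$, where $\sigma_0>0$ is fixed below and depends only on $\alpha$.

During these two stages, $\rho=O(\kappa)$ and $\int\rho^2dt=O(\kappa^2)$, so the nonlinear terms in Eq. (9) contribute $O(\kappa^2)$ in $H^2$. The last stage has duration $O(\ln\kappa^{-1})$, so its exchange has no effect in the limit. We arrive at

$$
w=e^{i\theta}\sqrt{\epsilon/2}\;\psi_\sigma(\sqrt\epsilon\,x),\qquad \psi_\sigma\approx\sigma\Gamma,\qquad\Gamma(y)=e^{-|y|^2/2}.\tag{13}
$$

Precisely, $\psi_\sigma\in H^2$ is continuous in $\sigma$. Both $\epsilon$ and $\sup_\sigma\|\psi_\sigma-\sigma\Gamma\|$ can be made as small as desired, by taking $\ell$ large and then $\kappa$ small.

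### C. Comparable Exchange and Nonlinearity

We now hold $h_0=-(1-\epsilon)$. In the scaling of Eq. (13), with $\tau=\epsilon t$ and $J=1+\epsilon|\psi|^2/2$,

$$
\psi_\tau=(\alpha-i)\,\mathcal R_\epsilon(\psi),\qquad \mathcal R_\epsilon=\Delta\psi-\psi+f_\epsilon,\qquad f_\epsilon=\frac{\bar\psi(\psi^2-\epsilon\nabla\psi\cdot\nabla\psi)}{J}.\tag{14}
$$

By Eq. (3), the action

$$
\mathcal A_\epsilon=\frac{\mathcal E-(1-\epsilon)\mathcal N}{\epsilon}=\int\left[\frac{|\nabla\psi|^2-|\psi|^4/2}{J^2}+\frac{|\psi|^2}{J}\right]
$$

is nonincreasing. On bounded subsets of $H^2$, both $\mathcal A_\epsilon-\mathcal A_0$ and $\|f_\epsilon-f_0\|_{H^{1/2}}$ are $O(\epsilon)$.

We recall the properties of the Townes profile $Q$ [15,17]. Up to translation it is the only positive decaying solution of $\mathcal R_0=0$. The kernel of its linearization is spanned by $iQ$ and the $\partial_jQ$. With $N_T=\|Q\|_2^2$,

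$$
\|\nabla Q\|_2^2=N_T,\qquad\|Q\|_4^4=2N_T,\qquad\|\phi\|_{H^1}^2\ge\sqrt{2N_T}\,\|\phi\|_4^2\quad\text{for all }\phi\in H^1 .\tag{15}
$$

The isoperimetric inequality $4\pi\|\phi\|_2^2\le\|\nabla\phi\|_1^2$, applied to $Q^2$, gives $2\pi N_T\le(\int Q|\nabla Q|)^2<N_T^2$. The last step is strict because $|\nabla Q|$ is not proportional to $Q$. Thus $N_T>2\pi$. On the other hand,

$$
\mathcal A_0(\sigma\Gamma)=2\pi\sigma^2-\pi\sigma^4/4\le4\pi,\qquad\mathcal A_0(3\Gamma)<0.
$$

Fix $\mathcal A_*\in(4\pi,2N_T)$. By Eq. (13), we can arrange that

$$
\mathcal A_\epsilon(\psi_\sigma)\le\mathcal A_*\ \text{ for all }\sigma\in[\sigma_0,3],\qquad\mathcal A_\epsilon(\psi_3)<0 .\tag{16}
$$

This is too little action for two solitons or for an excited one, as a concentration-compactness argument [18] shows.

**Lemma 3.** *Fix $0<r_0<C_0$, and let $\epsilon>0$ be sufficiently small. Suppose that $r_0\le\|\psi_j\|\le C_0$, $\mathcal A_\epsilon(\psi_j)\le\mathcal A_*$, and $\|\mathcal R_\epsilon(\psi_j)\|_2\to0$. Then, after translations and phase rotations, $\psi_j$ converges in $H^2$ to the rescaled droplet of frequency $1-\epsilon$.*

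*Proof.* First let $\phi\ne0$ solve $\mathcal R_0(\phi)=0$. Then $\|\phi\|_{H^1}^2=\|\phi\|_4^4$, so $\mathcal A_0(\phi)=\|\phi\|_4^4/2\ge N_T$ by Eq. (15).

Each $p=\operatorname{Re}(e^{i\vartheta}\phi)$ solves $-\Delta p+p=|\phi|^2p$. If $p$ changes sign, we test this equation with its positive and negative parts. Equation (15) and Hölder's inequality give $\int_{\pm p>0}|\phi|^4\ge2N_T$, whence $\mathcal A_0(\phi)\ge2N_T$. Below that level, no $p$ changes sign. Choosing $\vartheta$ with $\int p\,\Gamma=0$ then forces $p=0$. Thus $\phi$ has constant phase and equals $Q$ up to symmetries.

Next consider a sequence as in the lemma, but with $\epsilon_j\to0$. It satisfies

$$
\psi_j=(1-\Delta)^{-1}(|\psi_j|^2\psi_j)+o(1)\ \text{ in }H^2,\qquad \tfrac12\|\psi_j\|_4^4\le\mathcal A_*+o(1).\tag{17}
$$

The first relation keeps $\|\psi_j\|_\infty$ away from zero. After translation, a subsequence therefore converges weakly and locally uniformly to a nonzero solution $\phi$. If the convergence were not uniform, translations tending to infinity would produce a second nonzero solution. This would give $\limsup\frac12\|\psi_j\|_4^4\ge2N_T$, a contradiction. So the convergence is uniform, hence holds in $L^6$, and by Eq. (17) in $H^2$. The limit is $Q$ up to symmetries.

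Consequently, for fixed small $\epsilon$, the $\psi_j$ eventually lie in any prescribed neighborhood of $Q$, up to symmetries. By the implicit function theorem we can normalize them so that $\psi_j-Q$ is orthogonal to $iQ$ and to both components of $\nabla Q$. On that subspace the linearization of $\mathcal R_0$ at $Q$ is bounded below from $H^2$ to $L^2$. For small $\epsilon$, any two normalized functions near $Q$ therefore satisfy

$$
\|\psi-\tilde\psi\|\le C\|\mathcal R_\epsilon(\psi)-\mathcal R_\epsilon(\tilde\psi)\|_2 .
$$

Thus $\psi_j$ converges to the unique normalized zero $\psi$ of $\mathcal R_\epsilon$ near $Q$. By uniqueness, $\psi$ is real and radial.

The angle $\Theta=2\arctan w$ corresponding to $\psi$ solves $\Delta\Theta=(\epsilon-n)\sin\Theta$. Since $\psi$ is uniformly close to $Q>0$, at a negative minimum we would have $n<\epsilon$ and hence $\Delta\Theta<0$, which is impossible. So $\Theta\ge0$, and $\Theta>0$ by the strong maximum principle. By Sec. III A, it is the droplet. ∎

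We now tune $\sigma$ to the boundary of decay. Threshold arguments of this kind are familiar for scalar heat equations [19], and the energy identities we need have counterparts for the complex Ginzburg-Landau equation [20]. No comparison principle is available here.

By Eq. (4), there is an $r_0>0$, independent of $\epsilon$, such that solutions of Eq. (14) with $\|\psi(0)\|\le r_0$ obey $\|\psi(\tau)\|\le Ce^{-\alpha\tau/2}\|\psi(0)\|\le1$. Choose $\sigma_0$ with $\|\sigma_0\Gamma\|\le r_0/2$, and make the error in Eq. (13) smaller than $r_0/2$. The set of $\sigma$ whose solutions decay to zero is then open and contains $\sigma_0$. By Eq. (16) it omits $3$. Let $\sigma_*$ be the least value outside this set. On $[\sigma_0,\sigma_*)$, the function $B(\sigma)=\sup_\tau\|\psi(\tau)\|$ is continuous.

We claim that there is a $C_0\ge1$, depending only on $\alpha$, such that $B\le2C_0$ implies $B\le C_0$ for small $\epsilon$. In the following estimates, the hypothesis $B\le2C_0$ serves only to make the $O(\epsilon)$ errors small, so the constants do not depend on $C_0$. With $M=\|\psi\|_2^2$ and $Y=\|\nabla\psi\|_2^2$, Eq. (14) gives

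$$
M_\tau=2\alpha(Y+M-2\mathcal A_0)+O(\epsilon)\ge2\alpha(Y+M-2\mathcal A_*-1).
$$

If $M$ ever exceeded $2\mathcal A_*+1$, it would increase forever, contrary to decay. Hence $M\le2\mathcal A_*+1$, and integration gives $\int_\tau^{\tau+1}Y\le C$. Next, by the Gagliardo-Nirenberg inequality $\|\psi\|_6^6\le CMY^2$,

$$
Y_\tau\le C\|f_\epsilon\|_2^2\le C(1+Y^2).
$$

Thus $[\ln(1+Y)]_\tau\le C(1+Y)$. Since $Y(0)$ is bounded and every unit interval contains a time at which $Y\le C$, we obtain a uniform bound on $Y$. It follows that $\|f_\epsilon\|_{H^{1/2}}\le C\|\psi\|_{H^1}^3+1\le C$. Duhamel's formula, with the integrable kernel $e^{-\alpha\tau}(1+\tau^{-3/4})$, now bounds $\|\psi\|$ by a constant, which we take as $C_0$. This proves the claim.

Because $B(\sigma_0)\le1$, continuity gives $B\le C_0$ on all of $[\sigma_0,\sigma_*)$. By continuous dependence, the solution with $\sigma=\sigma_*$ obeys the same bound and is global. It does not decay, so $\|\psi\|\ge r_0$ at all times. Its action is bounded below, so Eq. (3) gives $\int_0^\infty\|\mathcal R_\epsilon(\psi)\|_2^2\,d\tau<\infty$. Lemma 3 therefore applies along a sequence $\tau_j\to\infty$, and the Proposition follows. ∎

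## V. Droplet Soliton Control

### A. Stabilization by Total Spin Feedback

Stabilizing the droplet by a uniform feedback field is the idea of Ref. [5], where the measured quantity is the precession frequency. We measure the total spin instead, in analogy with global coupling in reaction-diffusion systems [21], and set

$$
h_0(t)=-\omega+K\,[\mathcal N(t)-\mathcal N_\omega].\tag{18}
$$

With this choice, Eq. (3) holds exactly for

$$
\mathcal F=\mathcal E-\omega\mathcal N+\tfrac12K(\mathcal N-\mathcal N_\omega)^2 .
$$

**Theorem 1.** *Let $\alpha>0$, $0<\omega<1$, and $K_c=1/|\partial_\omega\mathcal N_\omega|$. If $K>K_c$, every solution of Eqs. (2) and (18) that starts sufficiently near $\mathcal M_\omega$ stays near it and converges exponentially to one of its points. If $K<K_c$, there are solutions starting arbitrarily near $\mathcal M_\omega$ that do not converge to it.*

*Proof.* Let $S$ be the Hessian of $\mathcal F$ at $W_\omega$. Write a perturbation as $\xi=(1+W_\omega^2)(\xi_1+i\xi_2)/2$, so that $\xi_1$ and $\xi_2/s$ are the variations of $\Theta$ and $\Phi$. Then

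$$
\langle S\xi,\xi\rangle=\langle L\xi_1,\xi_1\rangle+K\langle s,\xi_1\rangle^2+\int s^2|\nabla(\xi_2/s)|^2 .
$$

By Lemma 1, we may write $\xi_1=a\zeta+\xi_\perp$ with $\langle s,\xi_\perp\rangle=0$. The first two terms become

$$
a^2(K-K_c)/K_c^2+\langle L\xi_\perp,\xi_\perp\rangle .
$$

Now $\langle L\zeta,\zeta\rangle<0$ and $\langle L\zeta,\xi_\perp\rangle=0$, while $L$ has only one negative eigenvalue. Hence $\langle L\xi_\perp,\xi_\perp\rangle\ge0$, with equality only on $\ker L$.

For $K>K_c$, therefore, $S\ge0$ and its kernel is the tangent space of $\mathcal M_\omega$. Its essential spectrum begins at $4(1-\omega)>0$. The linearized equation $\xi_t=-(\alpha-i)g^{-1}S\xi$ gives

$$
\frac d{dt}\langle S\xi,\xi\rangle=-2\alpha\int g^{-1}|S\xi|^2\le-\frac\alpha2\|S\xi\|_2^2 ,
$$

so Lemma 2 applies. For $K<K_c$, a small perturbation along $\zeta$ lowers $\mathcal F$ below its value on $\mathcal M_\omega$, and Eq. (3) prevents a return. ∎

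Within the reduced model of Ref. [5], frequency feedback with gain $G$ agrees to first order with Eq. (18) when $K/K_c=G/(G-1)$. The condition $G>1$ found there thus corresponds to the threshold of Theorem 1.

### B. Droplet Creation

**Theorem 2.** *Let $\alpha>0$, $0<\omega_*<1$, and $\beta>1$. Let $w_0\in H^2\cap L^1$ satisfy*

$$
\int w_0=\int\tan(\Theta/2)\,e^{i\Phi}\,dx\ne0 .\tag{19}
$$

*There is a bounded, spatially uniform field with $h_0(t)\ge-\beta$ under which the solution is global and converges exponentially in $H^2$ to a droplet of frequency $\omega_*$. The field consists of seven constant pulses, followed by the feedback (18) with finitely many changes of set point. The same control works for all initial states in an $H^2$ neighborhood of $w_0$.*

*Proof.* We may assume $\beta\le3$. Take $\epsilon$ and the field (10) from the Proposition. Choose $K$ larger than the maximum of $K_c$ on the closed interval between $1-\epsilon$ and $\omega_*$. The constants $T$ and $d_0$ of Lemma 2 are uniform on this interval. Decrease $d_0$ so that the feedback term in Eq. (18) never exceeds $\beta-1$ in magnitude along the solutions of that lemma. Subdivide the interval so that consecutive droplets differ by less than $d_0/2$.

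We follow the field (10) until $\operatorname{dist}(w,\mathcal M_{1-\epsilon})<d_0/2$, and then use each successive set point for a time $T$. Every stage begins within $d_0$ of its target and ends within $d_0/2$. The last set point, $\omega_*$, is held forever, and Theorem 1 gives convergence. Since the open-loop stage is finite and ends in an open set, nearby initial states are captured as well. ∎

Condition (19) defines an open, dense subset of $H^2\cap L^1$. It holds for every nonzero state with constant phase, including the one simulated in Ref. [5].

The condition cannot simply be dropped. If $w_0(-x)=-w_0(x)$, the solution remains odd in any uniform field. The even part of any element of $\mathcal M_\omega$ has $L^2$ norm at least $\|W_\omega\|_2/\sqrt2$. Odd excitations, however large, therefore never approach a droplet.

The requirement $\beta>1$ is sharp. For $\|w\|\le1$, the Sobolev and Gagliardo-Nirenberg inequalities give $\int|w||f|\le C\|w\|^2\|\nabla w\|^2$ and $\|\nabla f\|_2\le C\|w\|^2\|\nabla w\|$. If $h_0\ge-1$, Eq. (2) then yields

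$$
\frac d{dt}\|w\|^2\le-\left(2\alpha-C\|w\|^2\right)\|\nabla w\|^2 .
$$

Sufficiently small excitations never grow in such a field, so they cannot reach the prescribed droplet.

### C. Droplet Speed and Path Control

To move the droplet we add a traveling well, a method long used for magnetic bubbles [22]:

$$
h_0=-\omega+K(\mathcal N-\mathcal N_\omega)+\delta\,U(x-X(t)),\qquad U=-\cos kx_1-\cos kx_2 .\tag{20}
$$

The added field is a combination of four fixed sinusoidal patterns with bounded amplitudes. We require $\nu=k^2\int n\cos kx_1>0$, where $n$ is evaluated on the droplet. This holds for all small $k>0$.

**Theorem 3.** *Fix $\omega$, $K>K_c$, and such a $k$. For all sufficiently small $\delta>0$ there is a $V_0>0$ with the following properties. Neither the range of $\delta$ nor $V_0$ depends on $\alpha$.*

*(a) For every $\alpha>0$ and $|V|\le V_0$, Eqs. (2) and (20) with $X=Vt$ have an exact solution $e^{i\Omega t}W^V(x-Vt)$, where $W^0=W_\omega+O(\delta)$ and $W^V=W^0+O(|V|)$. It is exponentially stable up to a constant phase.*

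*(b) For every $\alpha>0$ there are $a_0,d_0,\gamma,C>0$ such that, on any path with $|\dot X|\le V_0$ and $|\ddot X|\le a_0$, the error*

$$
d(t)=\min_\vartheta\|w(\cdot+X(t),t)-e^{i\vartheta}W^{\dot X(t)}\|
$$

*satisfies $d(t)\le C[e^{-\gamma t}d(0)+\sup|\ddot X|]$ for all $t\ge0$, provided that $d(0)\le d_0$.*

*Proof.* We continue from a static state, as has been done for traveling domain walls [23], and keep track of the dependence on $\alpha$.

*The static well.* Let $\mathcal F_\delta=\mathcal F+\delta\int Un$. The Hessian of $\mathcal F$ is invertible on real functions that are even in both coordinates. Hence $\mathcal F_\delta$ has a critical point $W^0=W_\omega+O(\delta)$ in that class. Let $S_\delta$ be its Hessian on all of $H^2$. Phase invariance gives $S_\delta(iW^0)=0$. Differentiating $D\mathcal F_\delta(W^0)=0$ in space gives

$$
S_\delta\partial_jW^0=-\delta\,(\partial_jU)\,gW^0,\qquad\langle S_\delta\partial_jW^0,\partial_lW^0\rangle=\delta\int n\,\partial_j\partial_lU .
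$$

The last matrix is $\delta\nu$ times the identity, up to $O(\delta^2)$. Let $\xi=a\cdot\nabla W^0+\xi_\perp$, with $\xi_\perp$ orthogonal to $iW^0$ and $\nabla W^0$. The positivity found in Theorem 1 persists on $\xi_\perp$, so

$$
\langle S_\delta\xi,\xi\rangle\ge\tfrac12\delta\nu|a|^2-C\delta|a|\,\|\xi_\perp\|_2+C^{-1}\|\xi_\perp\|_2^2 .
$$

For small $\delta$, which we now fix, $S_\delta$ is thus positive definite on the orthogonal complement of $iW^0$.

*Existence.* In the frame $w=e^{i\Omega t}u(x-Vt,t)$, the equation is $u_t=-(\alpha-i)g^{-1}\mathcal G(u)$, where

$$
\mathcal G(u)=D\mathcal F_\delta(u)-\frac{\alpha+i}{1+\alpha^2}\,g\,(V\cdot\nabla u-i\Omega u).\tag{21}
$$

To find a zero, set $\Omega=\langle gV\cdot\nabla u,iu\rangle/\int g|u|^2$. Since $\langle D\mathcal F_\delta,iu\rangle=0$ and $\langle gV\cdot\nabla u,u\rangle=\int V\cdot\nabla n=0$, this choice makes $\langle\mathcal G(u),iu\rangle$ vanish identically.

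The implicit function theorem gives $u=W^V$, orthogonal to $iW^0$, for which $\mathcal G(u)$ is a real multiple of $iW^0$. The preceding identity forces that multiple to be zero. Because the coefficient in Eq. (21) has modulus at most one, the construction is uniform in $\alpha$. Both $\Omega$ and $W^V-W^0$ are $O(|V|)$, and $W^V$ is smooth in $x$ and $V$.

*Stability.* Now hold $\Omega$ fixed and put $\alpha'=\alpha/(1+\alpha^2)$. The expression $ig(V\cdot\nabla u-i\Omega u)$ is the gradient of $V\cdot\mathcal P+\Omega\mathcal N$. The derivative of $\mathcal G$ at $W^V$ therefore has the form

$$
\mathcal G'=S_1+\alpha'S_2,
$$

where $S_1$ is symmetric. Both $S_1-S_\delta$ and $S_2$ are $O(|V|)$ as maps from $H^2$ to $L^2$, uniformly in $\alpha$.

Let $\Pi$ project orthogonally onto the complement of $iW^V$, and put $S=\Pi S_1\Pi$. For small $|V|$, this operator is self-adjoint and nonnegative, with $\|\Pi\xi\|\le C\|S\xi\|_2$. Phase invariance gives $\mathcal G'(iW^V)=0$, so $S_1(iW^V)=O(\alpha'|V|)$. Therefore

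$$
\|\mathcal G'\xi-S\xi\|_2=\|(1-\Pi)S_1\Pi\xi+\alpha'S_2\Pi\xi\|_2\le C\alpha'|V|\,\|S\xi\|_2 .
$$

Since $|\alpha-i|\,\alpha'\le\alpha$, the linearized equation yields

$$
\frac d{dt}\langle S\xi,\xi\rangle\le-2\alpha\left(\tfrac14-C|V|\right)\|S\xi\|_2^2 ,
$$

with $C$ independent of $\alpha$. Taking $V_0$ small and applying Lemma 2 proves (a).

*Tracking.* The constants of Lemma 2 are uniform for $|V|\le V_0$. On the interval $[jT,(j+1)T]$, we compare the equation for $u=w(\cdot+X(t),t)$ with the one for the frozen velocity $V_j=\dot X(jT)$. They differ by $(\dot X-V_j)\cdot\nabla u$, which is $O(\sup|\ddot X|)$ in $H^1$. The profiles $W^{V_j}$ and $W^{\dot X(t)}$ differ by the same order. Equation (4) and Lemma 2 give

$$
d((j+1)T)\le\tfrac12d(jT)+C\sup|\ddot X| ,
$$

and $d(t)\le C[d(jT)+\sup|\ddot X|]$ within the interval. If $Ca_0\le d_0/2$, these estimates can be iterated indefinitely, which proves (b). ∎

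The droplet produced by Theorem 2 can be loaded into the well. We center the well on the limiting droplet and raise its depth from $0$ to $\delta$ in finitely many steps. Among functions even in both coordinates, the Hessians along the way have only the phase mode in their kernels, so Lemma 2 holds uniformly in that class. The stepping argument of Theorem 2 then brings the exact droplet within $d_0/2$ of a phase rotation of $W^0$ in finite time. By continuous dependence, the same steps bring every sufficiently close state, even or not, within $d_0$. Theorem 3(b) applies from then on, for paths that start at rest at the center of the well.

## VI. Conclusion

We have shown, for the full damped Landau-Lifshitz equation, that a perpendicular field suffices to create a chosen droplet from a generic nontopological excitation, to sustain it, and to carry it arbitrarily far. Creation and stabilization need only a spatially uniform field. Damping is what makes this possible, since without it a uniform field merely rotates the phase.

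The results concern the deterministic model (1), which omits thermal noise and nonlocal magnetostatics. The pulse durations in Theorem 2 depend on the initial state and may be long, and the pulses with $h_0<-1$ would also amplify thermal spin waves. We have not estimated $V_0$, and we do not claim that it reaches the top speeds computed in Ref. [5]. Quantitative versions of the theorems that include these effects would be the next step toward an experiment.
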